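# Interval Editing Is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one can decide in time $2^{O(k\log k)}\,n(n+m)$ whether a graph can be made an interval graph by adding and deleting at most $k$ edges in total. We also show that the general problem, with separate budgets for vertex deletions, edge deletions and edge additions, is fixed-parameter tractable.

## 1. Introduction

Throughout, the input graph $G$ has $n$ vertices and $m$ edges.

**Previous results.** Modification to an interval graph is fixed-parameter tractable (FPT) when only one kind of operation is allowed.

- *Edge additions.* Villanger, Heggernes, Paul and Telle [11] gave the first FPT algorithm. Cao [4] obtained time $O(6^k(n+m))$, and Sheng, Bai and Xiao [10] recently gave a polynomial kernel.
- *Vertex deletions.* Cao and Marx [6] gave the first FPT algorithm, improved to $O(8^k(n+m))$ in [4].
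- *Edge deletions.* Cao [4] obtained time $k^{O(k)}(n+m)$.

With mixed operations, FPT algorithms are known for the larger class of chordal graphs [7] and the smaller class of unit interval graphs [5]. For interval graphs, edge editing is NP-complete [2], and its parameterized complexity is recorded as open in the introduction of [1]. To our knowledge, the best previous bound in terms of $k$ was the exhaustive $n^{O(k)}$.

**New results.** A *flip* adds or deletes one edge.

**Theorem 1.** *One can decide in time $2^{O(k\log k)}n(n+m)$, where $k=k_1+k_2$, whether $G$ can be made an interval graph by at most $k_1$ vertex deletions and at most $k_2$ flips.*

The case $k_1=0$ settles interval edge editing. The second theorem treats Cai's general formulation [3].

**Theorem 2.** *One can decide in time $2^{O(k^3)}n(n+m)$, where $k=k_1+k_2+k_3$, whether $G$ can be made an interval graph by at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions.*

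Both algorithms are deterministic.

**Method.** We start from the idea that Bożyk, Derbisz, Krawczyk, Novotná and Okrasa [1] use for bipartite permutation vertex deletion, following van 't Hof and Villanger [12]. They branch on small obstructions, arrange the graph in layers along a shortest remaining obstruction, and show that a repair can be confined to a short window of layers. Our layering also uses neighbourhood properties of long obstructions similar to those in [6], which we prove directly.

In [1] the best repair of a window is a minimum cut. In our problem a solution may move distant vertices into a window and move others out of it. We use two further ingredients.

1. An exchange argument moves the edits along a long obstruction into a bounded number of representative windows.
2. The representatives are found by solving an editing problem recursively on *every* short window. Each such instance has a small obstruction, so the parameter drops. The windows have bounded overlap, so their large number does not raise the exponent of $n$.

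## 2. Preliminaries

An *operation set* $F$ consists of vertex deletions and flips of pairs of undeleted vertices. An operation *touches* its one or two vertices, and $T(F)$ is the set of touched vertices. An operation is *inside* a set $S$ if all its vertices are in $S$. A flip *leaves* $S$ if exactly one of its ends is in $S$.

We call $F$ a *repair* if the resulting graph $H$ is an interval graph. We write $H[S]$ for $H[S\cap V(H)]$. Unqualified neighbourhoods refer to $G$.

In an interval model we identify each vertex with its closed interval. We use three elementary facts.

- **Betweenness.** Of three pairwise nonadjacent vertices, one lies between the other two, and every path joining those two meets its closed neighbourhood. Thus there is no *asteroidal triple*: three vertices, any two of which are joined by a path avoiding the closed neighbourhood of the third. Also, on an induced path $q_0q_1\dots$, the vertex $q_b$ lies between $q_a$ and $q_c$ whenever $a+2\le b\le c-2$.
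- **Restriction.** If all intervals meet a segment, intersecting them with that segment does not change the graph.
- **Insertion.** We may stretch a point $z$ into a segment and place another model in its interior. The inserted vertices become adjacent to exactly those old vertices that contained $z$.

An *obstruction* is a minimal non-interval induced subgraph. In linear time one can recognize an interval graph or find an obstruction [9]. By the classification of Lekkerkerker and Boland [8], an obstruction with more than seven vertices is a hole (a chordless cycle) or has the following form.

> (†) It consists of an induced path $q_0\dots q_{d+1}$, a vertex $s$ with no neighbour on the path, and one or two *centres*. Each centre is adjacent to $s,q_1,\dots,q_d$. Each of $q_0,q_{d+1}$ is nonadjacent to some centre.

## 3. Layers along a long obstruction

A *strip* consists of an induced path $p_1\dots p_h$, disjoint *layers* $V_1,\dots,V_h$ with union $B$, and a set $C$ disjoint from $B$, such that:

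- **(S1)** $p_i\in V_i\subseteq N[p_i]$.
- **(S2)** There is no edge between $V_i$ and $V_j$ if $|i-j|>4$.
- **(S3)** $C$ is complete to $B$, and $N(V_i)\subseteq B\cup C$ for $5\le i\le h-4$.

The vertices of $V_i$ have *level* $i$. Any range of consecutive layers is again a strip, with the same $C$.

**Lemma 3.** *Given an obstruction $O$ with at least 30 vertices, one can find in linear time either a non-interval induced subgraph of $G$ with fewer vertices, or a strip whose path lies in $O$ and contains all but at most 15 of its vertices.*

*Proof.* Suppose first that all induced subgraphs with fewer vertices than $O$ are interval graphs.

If $O$ is a hole, write it as a path $q_0\dots q_{d+1}$ plus one vertex, and let $C$ be the set of vertices complete to $O$. In case (†), let $C$ be the set of neighbours of $s$ that have a neighbour among $q_4,\dots,q_{d-3}$. We claim:

(i) $C$ is complete to $\{q_2,\dots,q_{d-1}\}$.

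(ii) If $v\notin C$, $4\le i\le d-3$ and $q_i,q_j\in N[v]$, then $|i-j|\le2$.

Both are clear for vertices of $O$, so consider $v\notin O$.

*Hole.* Claim (i) holds by definition. Suppose $v\notin C$ has at least two neighbours on $O$, and take a maximal run of $r\ge1$ consecutive non-neighbours. Either $r=|O|-2$, or this run, its two bounding vertices and $v$ form a hole on $r+3$ vertices. Hence $r\ge|O|-3$, which gives (ii).

*Case (†).* In (ii), $v$ is nonadjacent to $s$. If $j\ge i+3$, then $s,q_0,q_{d+1}$ is an asteroidal triple of the smaller graph $O-\{q_{i+1},q_{i+2}\}+v$. The case $j\le i-3$ is symmetric.

For (i), let $v$ be adjacent to $s$ and $q_i$, where $i\ge2$, and let $i+2\le j\le d-1$. Take a model of $O-\{q_d,q_{d+1}\}+v$. The path $q_0\dots q_j$ avoids $N[s]$, and some centre joins $s$ to $q_j$ avoiding $N[q_0]$. So $q_j$ lies between $q_0$ and $s$, and hence between $q_i$ and $s$. Therefore $v$ is adjacent to $q_j$.

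Symmetrically, adjacency to $q_i$ with $i\le d-1$ implies adjacency to $q_j$ for $2\le j\le i-2$. A vertex of $C$ is thus adjacent to $q_2$ and $q_{d-1}$, and a second application gives (i).

*Layers.* Give $q_i$ level $i$. Give any other vertex outside $C$ with a neighbour on the path the least index of such a neighbour. We show that levels $6,\dots,d-5$ form a strip.

Let $v$ have level $i$ in this range, let $u\in N(v)\cup C$, and take a model of the graph induced by $q_{i-3},\dots,q_{i+3},u,v$. By (ii), $v$ lies between $q_{i-3}$ and $q_{i+3}$. If $u\in C$, then $u$ meets both of these, so it meets $v$. Otherwise a common point of $u$ and $v$ belongs to some $q_j$ with $|i-j|\le2$. By (ii), the level of $u$ then differs from $i$ by at most 4. This proves (S2) and (S3), and (S1) is immediate.

Now drop the initial assumption. We can construct $C$ and the levels, and check (i), (ii), (S2) and (S3), in linear time. For any one violation, the argument above uses only a constant number of explicit smaller subgraphs. One of them is not an interval graph, and we test each. ∎

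## 4. Cutting and pasting models

In this section, fix a *clean* strip, meaning that $G[B]$ is an interval graph.

### Cuts

A *position* is an integer $i$ with $18\le i\le h-17$. Let $R_i$ be the component of $G[B]-N[p_i]$ containing $p_{i+2}$, and put
$$K_i=N(R_i)\cap B,\qquad L_i=B\setminus(R_i\cup K_i).$$
Then $p_{i+1}\in K_i\subseteq N(p_i)$, and there are no edges between $L_i$ and $R_i$. Betweenness gives $p_{i-2}\notin R_i$. By (S1) and (S2), all levels below $i-4$ therefore lie in $L_i$, and all levels above $i+4$ lie in $R_i$.

Fix a repair $F$, its result $H$, and a model of $H$. Put $C'=C\cap V(H)$. Position $i$ is *quiet* if $F$ touches no vertex with level in $[i-13,i+13]$.

**Lemma 4.** *If $i$ is quiet, some point $x_i$ is contained in exactly the vertices of $K_i\cup C'$. The neighbours of $K_i$ in $L_i$ lie on one side of $x_i$ (the L-side), and those in $R_i$ lie on the other (the R-side).*

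*Proof.* Let $R'$ consist of the vertices of $R_i$ of level at most $i+9$. This set is untouched and contains every neighbour of $K_i$ in $R_i$.

It is also connected. Its vertices of level at least $i+2$ are dominated by $p_{i+2}\dots p_{i+9}$. From any other vertex of $R'$, a path in $R_i$ to $p_{i+2}$ first exceeds level $i+1$ at a level at most $i+5$.

The union of $R'$ is thus a segment $[\lambda,\mu]$ disjoint from $p_i$, say to its right. Choose $x_i<\lambda$ with no endpoint in $[x_i,\lambda)$. Every vertex of $K_i\cup C'$ meets both $p_i$ and $R'$, so it contains $x_i$.

Conversely, a vertex $v$ containing $x_i$ is a neighbour of $R'$, so it belongs to $C'\cup K_i\cup(R_i\setminus R')$. In the last case its level $j$ is in $[i+10,i+13]$. Since $p_{i+2}$ lies between $x_i$ and $p_j$, the vertex $v$ meets $p_{i+2}$. This contradicts (S2).

Finally, let $v\in L_i$ be adjacent to $u\in K_i$. Then $v$ misses $[x_i,\mu]$. If $v$ were to the right of this segment, $u$ would meet $p_{i+9}$, again contradicting (S2). ∎

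Deleting everything outside $B$ is a repair for which all positions are quiet. In particular, each $K_i$ is a clique.

### Windows

For positions $a,b$ with $b-a\ge13$, define the *window* and its *interior* by
$$W=W(a,b)=B\setminus(L_a\cup R_b),\qquad U=R_a\cap L_b.$$
The level bounds above give the following facts.

- $W$ is the disjoint union of $K_a$, $U$ and $K_b$. Its levels lie in $[a-4,b+4]$, and it contains the path $p_{a+1}\dots p_{b+1}$.
- The neighbours of $K_a$ in $R_a$, and those of $K_b$ in $L_b$, lie in $U$. In particular, there is no edge between $K_a$ and $K_b$.

By (S3) we also have
$$N(u)\setminus W=C\quad\text{for every }u\in U.\tag{1}$$

Consider any graph whose vertices are some of $W$ and possibly some extra vertices. An *anchored model* of it is a model within a segment whose left end lies in exactly the vertices of $K_a$ that are present, and whose right end lies in exactly those of $K_b$. A *gap* is an uncovered interior point of the segment.

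The graph $G[W]$ has an anchored model. Indeed, apply Lemma 4 to the connected graph $G[B]$. For $i\in\{a,b\}$, every component of $G[B]-K_i$ contains a neighbour of $K_i$. So all of $L_i$ and all of $R_i$ lie on their respective sides of $x_i$. Now restrict $W$ to the segment between $x_a$ and $x_b$.

Return to $H$, and suppose that $a$ and $b$ are quiet. The window is *intact* if $K_a$ and $K_b$ lie in the same component $M$ of $H[W]$, and *broken* otherwise. For an intact window we define:

- the *zone* $Z$, the segment between $x_a$ and $x_b$;
- the *guests* $X$, the vertices of $H$ outside $W\cup C$ that meet $Z$;
- the *strays* $Y=(W\cap V(H))\setminus M$, a subset of $U$.

**Lemma 5.**

*(a) If $W$ is broken, then $H[W]$ has an anchored model with a gap.*

*(b) If $W$ is intact, then $M$ covers $Z$, no stray meets $Z$, and restriction to $Z$ gives an anchored model of $H[M\cup X]$. Every guest lies in the interior of $Z$, has no $G$-neighbour in $W$, and has exactly $C'$ as its $H$-neighbourhood outside $M\cup X$.*

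*Proof.* Let $M_a$ be the component of $H[W]$ containing $K_a$. No vertex of $M_a\setminus K_a$ contains $x_a$, and those adjacent to $K_a$ lie on the R-side. Hence all of $M_a\setminus K_a$ lies on that side. Likewise, $M_b\setminus K_b$ lies on the L-side of $x_b$.

For (a), cut these two components off at $x_a$ and $x_b$. Place them at opposite ends of a new segment, reflected if necessary, with the other components between them.

For (b), $Z$ is the intersection of the two sides just mentioned, together with its ends. So every vertex of $M$ meets $Z$, and $M$ covers $Z$ by connectivity. Consequently strays miss $Z$. Guests contain neither end of $Z$, while $C'$ contains all of $Z$. A guest has no $G$-neighbour in $U$ by (1). It has none in $K_a\cup K_b$, since it would then belong to $L_a\cup R_b$ and lie outside $Z$ by Lemma 4. The assertions follow. ∎

In particular, each guest is joined to $M$ by an added edge. So there are at most as many guests as flips.

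**Lemma 6 (replacement).** *Let $a,b$ be quiet, and let $A$ be a graph with an anchored model.*

*(a) Suppose $W$ is intact and $V(A)\subseteq W\cup X$. Replace $H[W\cup X]$ by $A$. Towards the remaining vertices, give vertices of $W$ their adjacency in $G$, and give guests their adjacency in $H$. The result is an interval graph.*

*(b) Suppose $V(A)\subseteq W$ and the anchored model has a gap. Replace $H[W]$ by $A$, with adjacency to the remaining vertices as in $G$. The result is an interval graph, whether or not $W$ is intact.*

*(c) Suppose $W$ is intact and $y$ is a stray. Let $D$ be the set of vertices outside $W$ joined to $y$ by a flip of $F$. There is a repair that does not touch $W$ and otherwise differs from $F$ only on pairs between $X$ and $D$.*

*Proof.* Remove $U$ from the model of $H$. By Lemma 4, we can discard the R-side parts of $K_a$ and the L-side parts of $K_b$ without changing any remaining adjacency.

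(a) Remove $X$ too. Now only $C'$ meets the interior of $Z$. Put the model of $A$ into $Z$, join the two parts of each vertex of $K_a\cup K_b$, and remove those vertices of $K_a\cup K_b$ that are absent from $A$.

(b) Split the model of $A$ at its gap. Open a new segment, covered only by $C'$, immediately on the R-side of $x_a$. Put the first part there, reflected if necessary, and join it along $K_a$ as in (a). Treat the second part in the same way on the L-side of $x_b$.

(c) Apply (a) with $A=G[W]$. Let $z$ be the end of the old interval of $y$ nearest to $Z$, and let $Q$ be the set of vertices now containing $z$. Then $Q\subseteq N_H(y)\setminus W$. A vertex of $C'$ contains $Z$, so it contains $z$ exactly when it is adjacent to $y$ in $H$. By (1), $Q\triangle C'\subseteq D$. Insert $H[X]$ at $z$. ∎

### Local instances

Given a window $W$, a nonempty graph $X$ and $t\ge1$, form $J_t(W,X)$ from the disjoint union of $G[W]$ and $X$ by adding three mutually nonadjacent cliques of size $t$:

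- *left guards*, complete to $K_a$;
- *right guards*, complete to $K_b$;
- *hubs*, complete to $W\cup V(X)$.

**Lemma 7.**

*(a) A graph with an anchored model remains an interval graph when guards and hubs are attached in this way.*

*(b) Suppose a repair of $J_t(W,X)$ leaves a left guard $\ell$ and a right guard $r$ untouched, and keeps a hub $c$ adjacent to all surviving vertices of $K_a\cup K_b$. Then the neighbours of $c$ in $W\cup V(X)$ induce, after the repair, a graph with an anchored model.*

*(c) $J_t(W,X)$ has an explicit non-interval induced subgraph on $b-a+5$ vertices.*

*Proof.* (a) Let the hubs be the whole segment. Extend $K_a$ and $K_b$ outwards to meet their guards.

(b) The survivors of $K_a$ contain the end of $c$ facing $\ell$, and those of $K_b$ contain the end facing $r$. If both sets have survivors, betweenness puts $c$ between $\ell$ and $r$. In every case, we can restrict to $c$ and extend the two sets in opposite directions.

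(c) Take guards $\ell,r$, a hub, a vertex $x$ of $X$, and $p_{a+1},\dots,p_{b+1}$. Here $\ell,r,x$ is an asteroidal triple. ∎

## 5. Proof of Theorem 1

A *solution* is a repair within the budgets $(k_1,k_2)$. Assume $k\ge1$ and put $g=54k+13$.

### 5.1 A chain of short windows

Fix a clean strip. A window $W(a,b)$ is *short* if $b-a\le g$, and *central* if $a\ge2g$ and $b\le h-2g$.

We will *mark* some layers, and call their vertices marked. We always mark the first and last $4g$ layers. This marks every short window that is not central. If $h\le8g$, everything is marked, so assume $h>8g$.

A repair with at most $k$ operations touches at most $2k$ vertices, so at most $54k$ positions are not quiet. We can therefore choose quiet positions $a_0<\dots<a_t$ with
$$a_0\le g+5,\qquad 13\le a_j-a_{j-1}\le g,\qquad a_t>h-17-g.$$
Put $W_j=W(a_{j-1},a_j)$ and $W^*=W(a_0,a_t)$. The $W_j$ cover $W^*$, and the interior of each is disjoint from the other $W_i$. All of $B\setminus W^*$ is marked.

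Let $W'=W(a',b')$ be central or one of the $W_j$. An anchored model for $W'$ can be *padded* to one for $W^*$. To do so, concatenate it with anchored models of $G[W(a_0,a')]$ and $G[W(b',a_t)]$, joining them along $K_{a'}$ and $K_{b'}$. Omit a piece if its two positions coincide, and omit deleted vertices throughout. Padding introduces no new operations and preserves gaps.

### 5.2 Representative windows

A *type* is a triple $(w,f_1,f_2)$ with $1\le w\le2k+1$, $0\le f_1\le k_1$ and $0\le f_2\le k_2$. A window $W$ *has* this type if $G[W]$ together with $w$ isolated *dummies* can be turned into a graph with an anchored model by at most $f_1$ deletions and $f_2$ flips. A window may have several types.

At most $k$ operations leave an untouched vertex in each clique of size $2k+1$. So Lemma 7 shows that $W$ has this type exactly when
$$\bigl(J_{2k+1}(W,\ w\text{ isolated vertices}),\,f_1,f_2\bigr)\text{ is a yes-instance}.\tag{2}$$

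For each type that some central short window $W(a,b)$ has, choose one such window as its *representative*, and mark layers $a-4,\dots,b+4$. In total $O(k^4)$ layers are marked. Every type of a short window is now also a type of a fully marked window: the representative if the window is central, and the window itself otherwise.

**Lemma 8.** *For every solution $F$ there is a solution $F'$ such that every vertex of $T(F')$ is marked or belongs to $T(F)\setminus B$.*

*Proof.* Take the chain of §5.1. Let $f_1$ and $f_2$ count the deletions and flips of $F$ that touch $W^*$.

**Case 1: some $W_j$ is broken.** By Lemma 5(a) it has type $(2k+1,f_1,f_2)$, since dummies can be put in the gap. Take the marked window $W'$ of this type described above. The operations witnessing its type leave some dummy untouched. Removing all dummies therefore leaves an anchored model with a gap.

Pad this model and apply Lemma 6(b) to $W^*$. The operations touching $W^*$ are replaced by at most $f_1$ deletions and $f_2$ flips inside $W'$, as required.

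**Case 2: every $W_j$ is intact.** Then $W^*$ is intact. Let $Z$ be its zone and $X$ its set of guests, so $|X|\le k$. If $X=\emptyset$, apply Lemma 6(a) with $A=G[W^*]$. Assume now that $X\neq\emptyset$.

Let $M_i$, $Z_i$ and $Y_i$ be the component, zone and strays of $W_i$. The segments $Z_i$ cover $Z$. Let $\sigma\ge1$ be the minimum, over all $i$ and all $z\in Z_i$, of the number of vertices of $M_i$ containing $z$. Fix $j$ and $z\in Z_j$ attaining it. By Lemma 5(b), each guest has at least $\sigma$ added edges to $\bigcup_i M_i$.

*Case 2a: some $y\in Y_j$ is an end of fewer than $\sigma$ flips leaving $W_j$.* We claim that $y$ misses $Z$. Otherwise it meets some $Z_i$ with $i\ne j$, and has at least $\sigma$ neighbours in $M_i$. These lie outside $W_j$, because $M_i\cap W_j\subseteq M_j$. By (1), all these edges were added, a contradiction.

Thus $y$ is a stray of $W^*$. Lemma 6(c) removes at least $\sigma|X|$ flips and creates fewer than $\sigma|X|$. The new solution touches only vertices of $T(F)\setminus W^*$.

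*Case 2b: every $y\in Y_j$ is an end of at least $\sigma$ flips leaving $W_j$.* Restrict $M_j$ to $Z_j$. At $z$, insert $H[Y_j]$ together with $|X|$ isolated dummies. This gives an anchored model.

It uses the operations of $F$ inside $W_j$ and at most $\sigma(|Y_j|+|X|)$ further flips. Charge these further flips to the flips of $F$ leaving $W_j$ at $Y_j$, and to the added edges between $X$ and $\bigcup_iM_i$. These two sets are disjoint. All their flips touch $W^*$, and none is inside $W_j$. Hence $W_j$ has type $(|X|,f_1,f_2)$.

Take the marked window $W'$ of this type and a witnessing anchored model, in which $w'$ dummies survive. Choose $X'\subseteq X$ of size $w'$. If $w'>0$, choose a point of a dummy with the fewest neighbours in $W'$, remove all dummies, and insert $H[X']$ at that point. There are then no more edges from $X'$ to $W'$ than there were from the dummies to $W'$. Deleting $X\setminus X'$ costs the same as deleting the missing dummies.

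Pad this model and apply Lemma 6(a) to $W^*$. All surviving pairs outside $W^*$ are as in $H$, so the result is within both budgets. Every vertex it touches is in $W'$ or in $T(F)\setminus W^*$. ∎

### 5.3 The algorithm

To *branch on* a set $S$ means to try each single operation inside $S$ that the budgets allow, decrease the relevant budget, and recurse. If a branch succeeds, the instance is a yes-instance. Conversely, some branch succeeds whenever some solution has an operation inside $S$.

1. If $G$ is an interval graph, accept. Otherwise, if $k=0$, reject.
2. Find an obstruction $O$. While it has at least 30 vertices, apply Lemma 3, replacing $O$ by an obstruction in any smaller subgraph returned. Stop when a strip is returned. If instead $|O|<30$ is reached, branch on $V(O)$ and return the answer.
3. Scan the layers in order, extending the current range while it induces an interval graph. When a layer violates this, mark that layer and start a new range after it. If this happens more than $k$ times, reject. Otherwise we obtain at most $k+1$ disjoint clean strips.
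4. In each clean strip, test (2) for every central short window and every type. Decide each test by branching on the subgraph from Lemma 7(c). Mark layers as in §§5.1–5.2.
5. Let $S$ consist of the vertices $p_i$ in marked layers and the at most 15 vertices of $O$ off the strip's path. Branch on $S$.

**Correctness.** We use induction on $k$. Every repair has an operation inside every non-interval induced subgraph. This justifies the branching in Steps 2 and 4. It also justifies rejection in Step 3, where $k+1$ disjoint non-interval induced subgraphs have been found.

For Step 5, take a solution and apply Lemma 8 to each clean strip in turn. An application creates no newly touched vertex outside its own strip. In the final solution, all touched vertices of $O$ therefore lie in $S$. This solution has an operation inside $O$, and hence inside $S$.

**Running time.** Write $\kappa=k+2$. Apart from recursion, a call takes time $\kappa^{O(1)}n(n+m)$. Indeed, Steps 2 and 3 have at most $n$ linear-time rounds, and there are $O(gn)$ short windows.

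We have $|S|=O(k^5)$. Each vertex and each edge lies in $O(g^2)$ short windows. Each window has $O(k^3)$ tests, and each test has $O(k^2)$ branches. Thus the children of a call have, **in total**, at most $\kappa^{O(1)}n$ vertices and $\kappa^{O(1)}(n+m)$ edges. Every child has parameter at most $k-1$.

At depth $i$, the corresponding totals are $\kappa^{O(i)}n$ and $\kappa^{O(i)}(n+m)$. The work at that depth is at most $\kappa^{O(i+1)}n(n+m)$. Summing over $i\le k$ proves Theorem 1. ∎

## 6. Proof of Theorem 2

Lemma 8 may trade edge additions for edge deletions. To keep three budgets separate, we use finer types that record all the operations.

### 6.1 Patterns

Let $G$ be vertex-coloured. A *pattern* $\Pi=(P,\Phi)$ is a coloured graph $P$ with an operation set $\Phi$ touching all its vertices. An operation set $F$ *fits* $\Pi$ if some colour-preserving isomorphism from $G[T(F)]$ onto an induced subgraph of $P$ maps $F$ into $\Phi$.

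The *pattern of* $F$ is $(G[T(F)],F)$. Write $F'\preceq F$ if $F'$ fits it. This relation is transitive, and it implies that $F'$ uses no more operations of any of the three kinds than $F$.

We solve the following problem, with $k=|\Phi|$: *does $G$ have a repair that fits $\Pi$?* Theorem 2 follows by trying the $2^{O(k^2)}$ one-coloured patterns that respect the budgets.

**Branching.** Choose an operation $o$ inside the branching set, an operation $o'\in\Phi$, and a bijection between their vertices that preserves colours and adjacency. Give each vertex of $o$ and its image a new colour used nowhere else. Refine the colour of every other vertex by its adjacency to the vertices of $o$ (in $G$) or of $o'$ (in $P$). Perform $o$ and $o'$, remove $o'$ from $\Phi$, and discard the vertices of $P$ that are no longer touched.

The new colours ensure that any embedding for the new instance extends by the chosen bijection. Conversely, an embedding that extends the bijection restricts to one for the new instance. So this branching has the two properties used in §5.3, and it decreases $k$.

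**Types.** Let $X$ be a nonempty labelled graph on at most $k$ vertices. Colour $J_1(W,X)$ as follows.

- The guards and $W\cap N[K_a\cup K_b]$ receive a new colour, *frozen*.
- The hub $c$ and the vertices of $X$ receive distinct new colours, determined by their labels.
- All other vertices keep their colours.

A *type* is now a pair $(X,\Pi')$, where $\Pi'$ is a pattern with at most $k$ operations and no frozen vertex. A window $W$ has this type if $J_1(W,X)$ has a repair that fits $\Pi'$. Note that a repair of $G$ for which $a$ and $b$ are quiet touches no frozen vertex of $W$.

**Marking.** In a clean strip, mark the first and last $4g$ layers. Call $[a-2g,b+2g]$ the *range* of $W(a,b)$. For each type, greedily choose central short windows of that type with disjoint ranges. Stop when $2k+1$ have been chosen or no more can be added. For each chosen window, mark the layers in $[a-6g,b+6g]$.

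If fewer than $2k+1$ windows are chosen for a type, then maximality implies that every short window of that type is fully marked.

### 6.2 The exchange argument

**Lemma 9.** *For every repair $F$ with at most $k$ operations there is a repair $F'\preceq F$ such that every vertex of $T(F')$ is marked or belongs to $T(F)\setminus B$.*

*Proof.* Suppose $F$ touches an unmarked vertex of $B$. It suffices to find a repair $F'\preceq F$ that touches fewer such vertices and whose newly touched vertices are all marked. Take the chain of §5.1.

We use the following consequence of (1). An induced embedding from a subset of one window's interior into another window's interior remains an induced embedding when it is extended by the identity on vertices outside both windows.

**Case 1: some $W_j$ is broken.** Let $X$ be a single vertex. By Lemmas 5(a) and 7(a), the operations of $F$ inside $W_j$ repair $J_1(W_j,X)$. Let $\Pi'$ be their pattern. Let $W'$ be a chosen window of type $(X,\Pi')$ if $W_j$ is central, and let $W'=W_j$ otherwise.

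A repair of $J_1(W',X)$ that fits $\Pi'$ touches only the interior of $W'$. By Lemma 7(b), it yields an anchored model in which removing $X$ leaves a gap. Pad this model and apply Lemma 6(b) to $W^*$. The resulting repair $F'$ touches no unmarked vertex of $B$. Extending the local embedding by the identity shows $F'\preceq F$.

**Case 2: every $W_j$ is intact.** Let $W=W_j$ contain an unmarked touched vertex, and let $M$, $X$ and $Y$ be its component, guests and strays.

If $X=\emptyset$, use Lemma 6(a) with $A=G[W]$. If some stray has no flip leaving $W$, use Lemma 6(c). In both cases we obtain a repair by simply dropping all operations that touch $W$, and we are done.

Otherwise, define an operation set $F_0$ on $J_1(W,H[X])$. It consists of the operations of $F$ inside $W$, the flips of $F$ between $X$ and $W$, and the flips $cy$ for $y\in Y$. By Lemmas 5(b) and 7(a) it is a repair, with $H[Y]$ placed apart from everything else.

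Each stray has a flip of $F$ leaving $W$. The other end of this flip is not a guest, since guests and strays are nonadjacent in both $G$ and $H$. Hence $|F_0|\le|F|\le k$. Let $\Pi'$ be the pattern of $F_0$.

Since $W$ is not fully marked, $2k+1$ windows of type $(H[X],\Pi')$ were chosen. One of them, $W'=W(a',b')$, has no touched vertex in its range. It has quiet ends, is intact, and has no guests. As $W$ is short and contains a touched vertex, $W'$ is disjoint from $W$ and has no edge to it in $G$ or $H$. The same holds for $W'$ and $X$, by Lemma 5(b) and because $W'$ is untouched.

Let $F_1$ be a repair of $J_1(W',H[X])$ that fits $\Pi'$ via $\varphi$. Because of the colours, it touches no frozen vertex and has no operation inside $X\cup\{c\}$. Put
$$Y'=\{y: cy\in F_1\},$$
so that $\varphi(Y')\subseteq Y$. By Lemma 7(b), the survivors of $(W'\cup X)\setminus Y'$ induce, after $F_1$, a graph $A$ with an anchored model.

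*After $F_1$ there is no edge between $Y'$ and $A$.* Indeed, $c$ lies between the guards. A vertex $y\in Y'$ misses $c$, say on the side of the left guard $\ell$. It is not frozen, so it misses $\ell$ and $K_{a'}$. It therefore lies beyond $\ell$. A common neighbour of $y$ and $c$ would meet $\ell$ and so belong to $K_{a'}$, which is impossible.

Now modify the model of $H$. As in the proof of Lemma 6(a), refill the zone of $W$ with $G[W]$ and the zone of $W'$ with $A$. The guests move to the second zone and remain complete to $C'$.

Give each $y\in Y'$ the old interval of $\varphi(y)$. These intervals miss both zones and the boundary cliques of both windows. Thus $y$ has no neighbour in $W\cup V(A)$. Its adjacencies within $Y'$, and to vertices outside $W\cup W'\cup X$, copy those of $\varphi(y)$ in $H$.

The resulting repair $F'$ consists of:

1. the operations of $F$ that do not touch $W$;
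2. the operations of $F_1$, except flips at $c$ and flips inside $Y'$;
3. flips inside $Y'$, or from $Y'$ to the outside of $W\cup W'\cup X$, that arise from the copied intervals.

Extend $\varphi$ by the identity outside the two windows. This map preserves colours and adjacency in $G$. It fixes the operations of the first kind. It maps those of the second kind to operations of $F_0$ that avoid $c$, and these belong to $F$. A pair of the third kind agrees with its image both before and after editing, so its image is a flip of $F$.

Hence $F'\preceq F$. Moreover, $F'$ does not touch $W$, and all newly touched vertices lie in the marked window $W'$. ∎

### 6.3 The algorithm

Run the algorithm of §5.3 with the branching, types and marking of §6.1. Correctness follows as before, with Lemma 9 in place of Lemma 8. Each type test again starts by branching on the subgraph from Lemma 7(c), so every recursive call has a pattern with fewer operations.

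Let $k$ denote the initial parameter. One level of recursion increases the number of colours from $q$ to at most $4(q+k+2)+2$. Starting from one colour, we therefore have $q=2^{O(k)}$ throughout.

A pattern has at most $2k$ vertices, so each call has $2^{O(k^2)}$ types and marks $2^{O(k^2)}$ layers. The total size of the instances thus grows by a factor of $2^{O(k^2)}$ per level. The depth is at most $k$, so the running time is $2^{O(k^3)}n(n+m)$. This proves Theorem 2. ∎
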